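# Noncollapsing in mean curvature flow by freezing the chord

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a one-page proof of Andrews' theorem that $\delta$-noncollapsing is preserved by mean-convex mean curvature flow, with the same $\delta$ and in every dimension. If the chord in Andrews' two-point function is held fixed, the function becomes a linear combination of $H$ and the components of $\nu$, so its evolution is already known. We compare it with the signed distance along a translate of the flow. No mixed derivatives, adapted frames or analysis near the diagonal are needed.

## 1. Introduction

Let $M$ be a closed $n$-manifold, $n\ge1$, and let $X:M\times[0,T)\to\mathbb R^{n+1}$ be a smooth family of embeddings with $\partial_tX=-H\nu$. Here $M_t=X(M,t)$ bounds the open region $\Omega_t$, and $\nu$ is the outward unit normal.

Suppose $H>0$. Following Sheng and Wang [SW], we call $M_t$ *$\delta$-noncollapsed* if each point $X(x,t)$ lies on the boundary of an open ball of radius $\delta/H(x,t)$ contained in $\Omega_t$.

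**Theorem 1** (Andrews [A]). *Suppose $H>0$ and $M_0$ is $\delta$-noncollapsed for some $\delta>0$. Then $M_t$ is $\delta$-noncollapsed for every $t\in[0,T)$.*

### Previous proofs

Noncollapsing with some constant follows from the work of White [W1, W2] and of Sheng and Wang [SW], by compactness arguments. Andrews proved Theorem 1 by applying the maximum principle on $M\times M$ to
$$
Z(x,y,t)=\tfrac12H(x,t)\,|X(y,t)-X(x,t)|^2+\delta\,\langle X(y,t)-X(x,t),\nu(x,t)\rangle .
$$

The simplest proofs I know are refinements of this one. Andrews, Langford and McCoy [ALM] showed that the reciprocal $\mu$ of the inscribed radius is a viscosity subsolution of the linearized flow. Their argument also covers concave speeds; see [Ha] for an exposition in the case of mean curvature flow. Brendle [B, Proposition 2.3] organized the computation using the reflection that exchanges the two points, and gained a gradient term.

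Each of these proofs computes the $xx$, $xy$ and $yy$ second derivatives of a two-point function. It then matches frames at the two points and uses the critical point equations to handle the remaining gradient terms. The diagonal $x=y$ needs separate attention. In [A] a coefficient must be bounded near it. In the approach through $\mu$, the points where $\mu$ equals the largest principal curvature are treated with the evolution equation for the second fundamental form.

### What is new

The contribution of this paper is the proof. In the earlier arguments the second point is constrained to stay on $M_t$, so the chord between the two points varies. We keep the chord equal to a fixed vector $v$ and allow the second point to leave the hypersurface. Then $Z/\delta$ becomes
$$
J=\frac{|v|^2}{2\delta}\,H+\langle v,\nu\rangle ,
$$
which solves the linearized flow because $H$ and $\nu$ do. The second point $X+v$ itself moves by mean curvature, and we keep track of it with the signed distance function.

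All the steps listed above then disappear. What remains is one chain rule and two second derivative tests. The proof uses no result from the papers just discussed.

The argument also proves a more general comparison principle, in which the balls and the region belong to different flows (Theorem 2). This includes the variants of Theorem 1 noted in [A]. We do not address nonlinear speeds or Brendle's gradient term.

## 2. Two standard facts

We write $\nabla$ and $\Delta$ for the gradient and Laplacian of the induced metric, and $\Box=\partial_t-\Delta$. The Euclidean derivative is denoted by $D$.

**Evolution equations.** Under mean curvature flow,
$$
\Box X=0,\qquad \Box\nu=|A|^2\nu,\qquad \Box H=|A|^2H. \tag{1}
$$
See [Hu, §3]. The middle equation combines $\partial_t\nu=\nabla H$ with the classical identity $\Delta\nu=\nabla H-|A|^2\nu$.

**Signed distance.** Let $d(y,t)$ be the signed distance from $y\in\mathbb R^{n+1}$ to $M_t$, positive in $\Omega_t$. It is continuous, and $1$-Lipschitz in $y$.

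Fix $\tau\in(0,T)$. By the tubular neighbourhood theorem there is $\sigma>0$ such that, for $t\le\tau$, the function $d$ is smooth in $(y,t)$ near $\{|d|\le\sigma\}$, and $d(X+s\nu,t)=-s$ for $|s|\le\sigma$.

On $M_t$ we have $Dd=-\nu$ and $\operatorname{tr}D^2d=-H$. Differentiating $d(X,t)=0$ in time gives $\partial_td=-H$ there. So the smooth function $\partial_td-\operatorname{tr}D^2d$ vanishes on $M_t$. The mean value theorem along normal segments gives a constant $C\geq 0$ such that
$$
|\partial_td-\operatorname{tr}D^2d|\le C|d|\qquad\text{when } |d|\le\sigma,\ t\le\tau. \tag{2}
$$

## 3. Proof of Theorem 1

Put $r=\delta/H$ and $p=X-r\nu$. A ball in $\Omega_t$ with $X(x,t)$ on its boundary is tangent to $M_t$ there. Hence $M_t$ is $\delta$-noncollapsed if and only if $d(p,t)\ge r$ on $M$.

Fix $\tau\in(0,T)$ and set
$$
u(y,t)=d(y,t)+m(t),\qquad m(t)=\varepsilon e^{(C+1)t}.
$$
Here $\varepsilon>0$ is so small that $m<\sigma$ and $m<r$ on $M\times[0,\tau]$. For $t\le\tau$, the function $u$ is smooth near its zero set, and (2) gives
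$$
\partial_tu-\operatorname{tr}D^2u\ \ge\ (C+1)m-Cm\ >\ 0\qquad\text{where }u=0. \tag{3}
$$
We show that $u(p,t)>r$ on $M\times[0,\tau]$. Letting $\varepsilon\to0$ then proves the theorem.

**Step 1: first contact.** The inequality holds at $t=0$. Suppose it first fails at a time $t_0>0$, at a point $x_0$, and let $p_0,r_0$ be the values of $p,r$ there. Since $u$ is $1$-Lipschitz in $y$,
$$
u(y,t)\ \ge\ r(x,t)-|y-p(x,t)|\qquad\text{for all }x\in M,\ y\in\mathbb R^{n+1},\ t\le t_0. \tag{4}
$$

We have $d(p_0,t_0)=r_0-m(t_0)>0$. A shortest segment from $p_0$ to $M_{t_0}$ therefore arrives along the outward normal. Extend it by the length $m(t_0)$. Its new endpoint $y_0$ satisfies
$$
|y_0-p_0|=r_0,\qquad u(y_0,t_0)=0,
$$
so equality holds in (4) at $(x_0,y_0,t_0)$. Define the constant vector $v$ and the function $w$ by
$$
v=y_0-X(x_0,t_0),\qquad w(x,t)=u\big(X(x,t)+v,\,t\big).
$$
Then $w$ is smooth near $(x_0,t_0)$ and vanishes at that point.

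**Step 2: use (4) with the ball fixed.** The function $y\mapsto u(y,t_0)+|y-p_0|$ has a minimum at $y_0$. Hence, at $(y_0,t_0)$, the gradient $Du=(p_0-y_0)/r_0$ is a unit vector, and
$$
D^2u\ \ge\ -\frac{I-Du\otimes Du}{r_0}.
$$
Let $\nu=\nu(x_0,t_0)$. Since $\Box(X+v)=0$, the chain rule and (3) give, at $(x_0,t_0)$,
$$
\Box w=\partial_tu-\operatorname{tr}D^2u+D^2u(\nu,\nu)\ >\ -\frac{1-\langle Du,\nu\rangle^2}{r_0}\ =\ -\frac{|\nabla w|^2}{r_0}. \tag{5}
$$
The last equality holds because $\nabla w$ is the component of $Du$ orthogonal to $\nu$.

**Step 3: use (4) with the chord fixed.** Taking $y=X(x,t)+v$ in (4) gives $|v+r\nu|\ge r-w$, with equality at $(x_0,t_0)$. Near that point $r-w>0$, so we may square and divide by $2r$. For $t\le t_0$ this gives
$$
G:=J+w-\frac{w^2}{2r}\ \ge\ 0,\qquad\text{where}\quad J=\frac{|v|^2}{2r}+\langle v,\nu\rangle .
$$
At $(x_0,t_0)$ we have $G=w=0$, and therefore $J=0$. Since $G\geq0$ at nearby points and earlier times, $\Box G\le0$ at $(x_0,t_0)$.

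On the other hand, $v$ is constant and $1/r=H/\delta$, so (1) gives $\Box J=|A|^2J$. Using $J=w=0$ and then (5), we find at $(x_0,t_0)$ that
$$
\Box G=\Box w+\frac{|\nabla w|^2}{r_0}\ >\ 0 .
$$
This contradiction completes the proof. $\qquad\blacksquare$

## 4. A comparison principle for tangent balls

This section is not needed for Theorem 1. The proof above used $X$ only through (1), and $\Omega_t$ only through its signed distance. It never used that $X$ parametrizes $\partial\Omega_t$. This explains why no diagonal appears, and it gives the following statement.

**Theorem 2.** *Let $X:M\times[0,T)\to\mathbb R^{n+1}$ be a closed immersed mean curvature flow with a smooth unit normal $\nu$. Let $f>0$ be a smooth solution of $\Box f=|A|^2f$. Let $B(x,t)$ be the open ball with radius $r=1/f$ and centre $p=X-r\nu$. Let $U_t$, $t\in[0,T)$, be a smooth family of open regions, bounded or not, whose boundaries form a closed embedded mean curvature flow.*

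*(a) If $B(x,0)\subset U_0$ for all $x$, then $B(x,t)\subset U_t$ for all $x$ and $t$.*

*(b) If $U_0\subset B(x,0)$ for all $x$, then $U_t\subset B(x,t)$ for all $x$ and $t$.*

*Proof.* (a) Repeat Section 3 with $f$ in place of $H/\delta$, and with $d$ the signed distance to $\partial U_t$, positive in $U_t$.

(b) Now let $d$ be the signed distance to $\partial U_t$ that is positive outside the bounded region $U_t$. Estimate (2) does not depend on the sign of $d$. So we may define $m$ and $u=d+m$ as before, and (3) holds. It suffices to show that
$$
\max_{y\in\overline{U_t}}|y-p|<r+m\qquad\text{on }M\times[0,\tau].
$$
This holds at $t=0$. Suppose it first fails at $(x_0,t_0)$. For $t\le t_0$, the region $U_t$ lies in the ball of radius $r+m$ about $p$. Signed distance is monotone under inclusion, so
$$
u(y,t)\ \ge\ |y-p(x,t)|-r(x,t)\qquad\text{for all }x,\ y\text{ and }t\le t_0. \tag{6}
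$$
The segment from $p_0$ to a farthest point of $\overline{U_{t_0}}$ has length $r_0+m(t_0)$ and arrives along the outward normal. The point $y_0$ of this segment with $|y_0-p_0|=r_0$ therefore has $u(y_0,t_0)=0$, and gives equality in (6). Define $v$, $w$ and $J$ as before.

With the ball fixed, (6) gives $|Du|=1$ and $D^2u\ge(I-Du\otimes Du)/r_0$ at $(y_0,t_0)$. As in (5), it follows that $\Box w>|\nabla w|^2/r_0$ at $(x_0,t_0)$.

With the chord fixed, (6) gives $r+w\ge|v+r\nu|$. Hence
$$
G:=-J+w+\frac{w^2}{2r}\ \ge\ 0\qquad\text{for }t\le t_0,
$$
and $G=w=J=0$ at $(x_0,t_0)$. At that point $0\ge\Box G=\Box w-|\nabla w|^2/r_0>0$, a contradiction. $\qquad\blacksquare$

Taking $\partial U_t=M_t$ recovers the variants in the closing remarks of [A]:

- Exterior noncollapsing is (a) with $f=H/\delta$, the inward normal, and $U_t=\mathbb R^{n+1}\setminus\overline{\Omega_t}$.
- Preservation of enclosing balls of radius $\delta/H$ is (b) with $f=H/\delta$ and $U_t=\Omega_t$.
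- Without mean convexity, $H$ may be replaced by any positive solution of $\Box f=|A|^2f$.

## 5. Sources of ideas

The function $J$ is Andrews' function with its chord frozen. The role of the linearized flow, and of its solutions $H$ and $\langle v,\nu\rangle$, is emphasized in [ALM]. The description of mean curvature flow by the signed distance is classical [ES, AS], and adding $\varepsilon e^{Kt}$ to obtain a strict barrier is a standard device.

Colding and Minicozzi [CM] restrict the distance function of one flow to a disjoint flow, as an alternative to two-point arguments for local avoidance estimates. Like (5), their computation bounds the normal component of the Hessian by a multiple of the squared tangential gradient.

To my knowledge, the use of the translate $X+v$ and the function $G$ to prove noncollapsing is new, as is the two-flow formulation in Theorem 2.

## References

[AS] L. Ambrosio and H. M. Soner, *Level set approach to mean curvature flow in arbitrary codimension*, J. Differential Geom. 43 (1996), 693–737.

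[A] B. Andrews, *Noncollapsing in mean-convex mean curvature flow*, Geom. Topol. 16 (2012), 1413–1418. arXiv:1108.0247.

[ALM] B. Andrews, M. Langford and J. McCoy, *Non-collapsing in fully non-linear curvature flows*, Ann. Inst. H. Poincaré Anal. Non Linéaire 30 (2013), 23–32.

[B] S. Brendle, *A sharp bound for the inscribed radius under mean curvature flow*, Invent. Math. 202 (2015), 217–237. Numbering as in arXiv:1309.1459, §2, where the result is also labelled Proposition 5.

[CM] T. H. Colding and W. P. Minicozzi II, *Distance between minimal surfaces and flows*, arXiv:2605.10589 (2026).

[ES] L. C. Evans and J. Spruck, *Motion of level sets by mean curvature. II*, Trans. Amer. Math. Soc. 330 (1992), 321–332.

[Ha] R. Haslhofer, *Lectures on mean curvature flow*, arXiv:1406.7765.

[Hu] G. Huisken, *Flow by mean curvature of convex surfaces into spheres*, J. Differential Geom. 20 (1984), 237–266.

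[SW] W. Sheng and X.-J. Wang, *Singularity profile in the mean curvature flow*, Methods Appl. Anal. 16 (2009), 139–155.

[W1] B. White, *The size of the singular set in mean curvature flow of mean-convex sets*, J. Amer. Math. Soc. 13 (2000), 665–695.

[W2] B. White, *The nature of singularities in mean curvature flow of mean-convex sets*, J. Amer. Math. Soc. 16 (2003), 123–138.
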